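\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Conjugacy of discrete subgroups]{The conjugacy problem for discrete subgroups\\ of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that conjugacy of discrete subgroups of a locally compact Polish group $G$ is essentially countable universal whenever $G$ contains a discrete nonabelian free subgroup. This answers a question of Bergfalk and Smythe, who proved it for matrix groups and semisimple Lie groups. The reduction can be built inside any prescribed discrete nonabelian free subgroup, and inequivalent points yield quotients of $G$ that do not even coarsely embed into one another. It follows that isometry is essentially countable universal on the covering spaces of any one Riemannian manifold whose fundamental group contains $F_2$. Our reductions are uniform, and we prove that a discrete free subgroup is necessary for uniform universality.
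\end{abstract}

\maketitle

\section{Introduction}

Two Riemannian manifolds with the same universal cover are isometric exactly when their deck groups are conjugate in the isometry group of that cover. Many geometric classification problems are therefore instances of a single one: given a locally compact Polish group $G$, classify its discrete subgroups up to conjugacy. Write $E(G,\D(G))$ for this conjugacy relation. By a theorem of Kechris \cite{Ke}, it is Borel reducible to the universal countable Borel equivalence relation $E_\infty$. It is called \emph{essentially countable universal} if $E_\infty$ reduces to it in turn, and our subject is when this happens.

Stuck and Zimmer \cite{SZ} showed that $E(G,\D(G))$ has no Borel real-valued complete invariant when $G$ is the free group $F_2$ or a noncompact semisimple Lie group. Universality was proved for $F_2$ by Thomas and Velickovic \cite{TV} (see also \cite{Gao}), for $\mathrm{PSL}(2,\R)$ by Hjorth and Kechris \cite{HK}, and for all countable groups containing $F_2$ by Andretta, Camerlo, and Hjorth \cite{ACH}. For nondiscrete groups, the strongest earlier result we know of is the following \cite[Theorems I and D, and \S6]{BS}.

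\begin{theorem*}[Bergfalk--Smythe, 2025]
Let $G$ be a noncompact semisimple Lie group, or a matrix group containing a discrete nonabelian free subgroup. Then $E(G,\D(G))$ is essentially countable universal. Hence so is isometry of complete hyperbolic $n$-manifolds, for each $n\geq2$.
\end{theorem*}

\noindent Here a \emph{matrix group} is a closed subgroup of some $\mathrm{GL}(n,\mathbb{C})$; quotients of these by discrete normal subgroups are also treated in \cite{BS}. The proof uses linear algebra to find a countable group that realizes all $G$-conjugacies between subgroups of the free group, and then applies \cite{ACH}. In general there is no such countable group. In the automorphism group of the Cayley tree of $F_2$, for example, a subgroup of $F_2$ can have continuum many conjugates inside $F_2$. Bergfalk and Smythe ask whether their conclusion nevertheless holds for all locally compact groups \cite[Question 13]{BS}. It does.

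\begin{theoremA}
If a locally compact Polish group $G$ contains a discrete nonabelian free subgroup, then $E(G,\D(G))$ is essentially countable universal, as is its restriction to the torsion-free discrete subgroups.
\end{theoremA}

This applies to automorphism groups of regular trees of finite degree at least $3$, to Neretin's groups, and to every Lie group with a discrete copy of $F_2$, however many components it has. We deduce it from a statement that also has a stronger conclusion. Below, $\Gamma\bs G$ carries the quotient of a proper left-invariant metric on $G$.

\begin{theoremB}
Let $F$ be a discrete nonabelian free subgroup of a locally compact Polish group $G$, and let $E$ be a countable Borel equivalence relation on $X$. There is a Borel map $x\mapsto\Gamma_x$ from $X$ to the subgroups of $F$ such that, for all $x,y\in X$, the following are equivalent:
\begin{enumerate}[label=\textup{\roman*.}]
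\item $x\mathrel{E}y$;
\item $\Gamma_x$ and $\Gamma_y$ are conjugate in $F$;
\item $\Gamma_x$ and $\Gamma_y$ are conjugate in $G$;
\item $\Gamma_x\bs G$ coarsely embeds into $\Gamma_y\bs G$.
\end{enumerate}
\end{theoremB}

\noindent Clause (iv) goes beyond \cite{ACH,BS} even for the groups considered there. For manifolds we obtain the following, in which connected covering spaces are parametrized by subgroups of the fundamental group.

\begin{theoremC}
Let $M$ be a connected Riemannian manifold whose fundamental group contains $F_2$. Then isometry of connected covering spaces of $M$ is essentially countable universal. If the universal cover of $M$ has a cocompact isometry group, then a single Borel map reduces $E_\infty$ to every equivalence relation on these covering spaces that lies between isometry and quasi-isometry.
\end{theoremC}

\noindent In particular, the full complexity of the isometry problem for hyperbolic manifolds is present among the covers of any one complete nonelementary hyperbolic manifold.

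Our reductions are \emph{uniform}: when $E$ is induced by a group action, the element conjugating $\Gamma_x$ to $\Gamma_{\delta x}$ depends only on $\delta$ (Definition \ref{def:uniform}). For such reductions the hypothesis of Theorem A is exactly the right one.

\begin{theoremD}
For a locally compact Polish group $G$, the following are equivalent:
\begin{enumerate}[label=\textup{\arabic*.}]
\item $G$ contains a discrete nonabelian free subgroup;
\item the conjugation action of $G$ on $\D(G)$ is uniformly universal;
\item some Borel action of $G$ is uniformly universal.
\end{enumerate}
If $G$ is almost connected or is a matrix group, they are also equivalent to each of:
\begin{enumerate}[label=\textup{\arabic*.},start=4]
\item $E(G,\D(G))$ is essentially countable universal;
\item $G$ is not amenable.
\end{enumerate}
\end{theoremD}

\noindent For countable $G$, the equivalence of (1) and (3) is due to Marks \cite{Ma}. We do not prove that (4) implies (1) for all $G$; see Section \ref{sec:questions}.

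As in \cite{TV,Gao}, we build $\Gamma_x$ as a free product whose factors record information about the points in the orbit of $x$. As in \cite{ACH,Ma}, Borel colorings serve to exclude accidental equivalences. What is new is the way the factors are made recognizable. They encode random permutations of finite sets, and there are far more permutations than there are ways to draw a given tree in a space of bounded geometry. Superexponential counts of finite graphs have been used in a related way to count hyperbolic manifolds \cite{BGLM}. For other constructions of obstructions to coarse embeddings, compare \cite{Hu,TD}. The proof does not use the universality theorems of \cite{ACH,BS}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and collects standard facts. Section \ref{sec:uniform} contains all the structure theory we need: it replaces $F$ by a subgroup that acts freely on a net in $G$. Section \ref{sec:core}, the core of the paper, is combinatorial and can be read independently of Section \ref{sec:uniform}. Theorems A--D are deduced in Section \ref{sec:conj}, and Section \ref{sec:questions} records what remains.

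\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant descriptive set theory}
We write $E(G,Y)$ for the orbit equivalence relation of a Borel action of $G$ on a standard Borel space $Y$. A \emph{Borel reduction} of $E$ to $E'$ is a Borel map $f$ with $x\mathrel{E}y\Leftrightarrow f(x)\mathrel{E'}f(y)$. A countable group $\Delta$ acts on $k^\Delta$ by the shift $(\delta x)(\delta')=x(\delta^{-1}\delta')$, and $E_\infty=E(F_2,2^{F_2})$. We use the following facts.
\begin{itemize}
\item Every countable Borel equivalence relation is induced by a Borel action of a countable group \cite{FM} and is Borel reducible to $E_\infty$ \cite{DJK}.
\item If $G$ is locally compact Polish, then $E(G,Y)$ is Borel and is Borel reducible to $E_\infty$ \cite{Ke}.
\item A Borel graph with all degrees at most $k$ has a Borel proper coloring with $k+1$ colors \cite[Proposition 4.6]{KST}.
\end{itemize}

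The next definition adapts a notion of Montalb\'an, Reimann, and Slaman studied in \cite{Ma}.

\begin{definition}\label{def:uniform}
A Borel action of $G$ on $Y$ is \emph{uniformly universal} if, for every Borel action of a countable group $\Delta$ on a standard Borel space $X$, there are a Borel reduction $f$ of $E(\Delta,X)$ to $E(G,Y)$ and a function $\phi:\Delta\to G$ with $f(\delta x)=\phi(\delta)f(x)$ for all $\delta$ and $x$.
\end{definition}

The following is standard (compare \cite[\S2]{JKL}) and is needed only for Theorem D.

\begin{lemma}\label{lem:amenable}
If $\Delta$ is a countable nonamenable group and $U$ is an amenable locally compact Polish group, then $E(\Delta,2^\Delta)$ is not Borel reducible to any $E(U,Y)$.
\end{lemma}

\begin{proof}
Suppose $f$ is a reduction. Let $X$ be the free part of $2^\Delta$, which is conull for the invariant product measure $\nu$. The Borel set $\{(y,x)\in Y\times X: f(x)\in Uy\}$ has countable sections over $Y$. By Luzin--Novikov uniformization there is a Borel map $r:Uf(X)\to X$ with $f(r(y))\in Uy$. By amenability there are probability measures $\mu_j$ on $U$ whose right translates satisfy $\|\mu_jh-\mu_j\|\to0$ for every $h\in U$. Define probability vectors on $\Delta$ by
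\[
p_j^x(\delta)=\mu_j\{g\in U: r(gf(x))=\delta x\}.
\]
If $f(\gamma x)=hf(x)$, then $\sum_\delta|p_j^{\gamma x}(\delta)-p_j^x(\delta\gamma)|\leq\|\mu_jh-\mu_j\|$. By dominated convergence, the averages $p_j=\int p_j^x\,d\nu(x)$ satisfy $\sum_\delta|p_j(\delta)-p_j(\delta\gamma)|\to0$ for every $\gamma\in\Delta$. Thus $\Delta$ is amenable, a contradiction.
\end{proof}

\subsection{Spaces of subgroups and their quotients}\label{sub:quotients}
Let $G$ be locally compact Polish. Its closed subgroups form a standard Borel space, with $\sigma$-algebra generated by the sets $\{\Gamma:\Gamma\cap O\neq\varnothing\}$ for $O$ open. The set $\D(G)$ of discrete subgroups is Borel, since $\Gamma$ is discrete exactly when it misses $O\setminus\{1\}$ for some basic neighborhood $O$ of $1$. The set of torsion-free subgroups is also Borel, since the nontrivial torsion elements of $G$ form a $\sigma$-compact set. A map $x\mapsto\Gamma_x$ into the subgroups of a fixed $F\in\D(G)$ is Borel as soon as $\{x:w\in\Gamma_x\}$ is Borel for each $w\in F$.

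A map $f$ between metric spaces is a \emph{coarse embedding} if for every $r$ there is an $r'$ such that, for all points $p$ and $q$,
\[
d(p,q)\leq r\ \Rightarrow\ d(f(p),f(q))\leq r',\qquad d(f(p),f(q))\leq r\ \Rightarrow\ d(p,q)\leq r'.
\]
It is a \emph{coarse equivalence} if, in addition, the whole target lies within bounded distance of its image. Quasi-isometries are coarse equivalences. Whether one space coarsely embeds into another depends only on their coarse equivalence classes.

If $\Gamma$ acts properly by isometries on $V$, we give $\Gamma\bs V$ the metric $d(\Gamma p,\Gamma q)=\inf_{w\in\Gamma}d(p,wq)$. A $\Gamma$-equivariant coarse equivalence descends to a coarse equivalence of quotients. The group $G$ has a proper compatible left-invariant metric \cite{St}, and the identity is a coarse equivalence between any two such metrics. Hence the coarse equivalence class of $\Gamma\bs G$ is well defined for $\Gamma\in\D(G)$.

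Finally, $V$ has \emph{bounded geometry} if, for each $r$, its balls of radius $r$ have uniformly bounded finite cardinality. In that case the infimum above is attained, and $\Gamma\bs V$ has bounded geometry too.

\section{Uniformly discrete free subgroups}\label{sec:uniform}

A subgroup $F\leq G$ is \emph{uniformly discrete} if some neighborhood of $1$ contains no $G$-conjugate of a nontrivial element of $F$. We show that every discrete nonabelian free subgroup has a nonabelian subgroup with this property. The first lemma is a form of Tits's ping-pong argument \cite{Ti}. For an invertible matrix $w$, let $\Theta(w)$ be the larger of the spectral radii of $w$ and $w^{-1}$. This is a continuous class function with $\Theta(1)=1$.

\begin{lemma}\label{lem:tits}
If $\Delta\leq\mathrm{GL}(N,\R)$ has nonamenable closure, then there are $g,h\in\Delta$ and $\eta>1$ such that $\Theta(w)\geq\eta$ for every nonempty reduced word $w$ in $g$ and $h$.
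\end{lemma}

\begin{proof}
A matrix is \emph{proximal} if it has a simple eigenvalue whose modulus exceeds that of all its other eigenvalues. We use two facts about a Zariski connected noncompact semisimple real algebraic group; see \cite[Chapter 6]{BQ}. First, each of its Zariski dense subgroups contains a loxodromic element \cite{BL,Pr}. Second, it has an irreducible real algebraic representation of dimension at least $2$ in which all loxodromic elements and their inverses are proximal.

Passing to a subgroup of finite index, assume that the Zariski closure $A$ of $\Delta$ is Zariski connected. As $A$ is nonamenable, its quotient by its solvable radical is noncompact. So there are an irreducible algebraic representation $\tau$ of $A$, of dimension at least $2$, and $g\in\Delta$ with both $\tau(g)$ and $\tau(g)^{-1}$ proximal.

When $\tau(s)$ is proximal, let $x_s$ be its attracting point in projective space and $Y_s$ the complementary invariant hyperplane. For $s,s'\in\{g^{\pm1}\}$, the conditions $\tau(k)^{\pm1}x_s\notin Y_{s'}$ define Zariski open subsets of $A$, which are nonempty by irreducibility. Some $k\in\Delta$ therefore satisfies them all. Put $h=kgk^{-1}$. Then $x_s\notin Y_{s'}$ for all $s,s'\in\{g^{\pm1},h^{\pm1}\}$ with $s'\neq s^{-1}$. Choose a small closed ball $B_s$ about each $x_s$ that misses these hyperplanes. After we replace $g$ and $h$ by high powers, $\tau(s')$ maps $B_s$ into the interior of $B_{s'}$ with Lipschitz constant at most $1/2$ whenever $s'\neq s^{-1}$.

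We may assume that $w$ is cyclically reduced, with first letter $s$. Then $\tau(w)$ contracts $B_s$ into its interior, so it has a fixed point at which its derivative has norm at most $1/2$. Hence $\tau(w)$ has two eigenvalues whose moduli have ratio at least $2$, and $\Theta(\tau(w))\geq\sqrt2$. The entries of $\tau(w)$ are polynomials of some fixed degree $\ell$ in the entries of $w$ and $w^{-1}$. Applying this to the powers of $w$ gives $\Theta(\tau(w))\leq\Theta(w)^\ell$. Take $\eta=2^{1/(2\ell)}$.
\end{proof}

\begin{lemma}\label{lem:U}
Every locally compact Polish group $G$ has an open subgroup $U$ such that:
\begin{enumerate}[label=\textup{\roman*.}]
\item $U\cap gUg^{-1}$ has finite index in both $U$ and $gUg^{-1}$, for every $g\in G$;
\item for any homomorphism $\phi$ from a nonabelian free group to $G$, the subgroup $\phi^{-1}(U)$ is trivial or nonabelian;
\item every subgroup of $U$ with nonamenable closure contains a nonabelian free subgroup that is uniformly discrete in $G$.
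\end{enumerate}
\end{lemma}

\begin{proof}
By the Gleason--Yamabe theorem \cite{MZ}, $G$ has an open subgroup $U$ with a compact normal subgroup $K$ such that $L=U/K$ is a connected Lie group. The identity component $G^0$ has a largest compact normal subgroup $K_0$ \cite{Iw,MZ}, which is normal in $G$. Replacing $K$ by $KK_0$, we may assume that $K\cap G^0=K_0$. The group $U/G^0K$ is both connected and totally disconnected, so $U=G^0K$ and $L\cong G^0/K_0$. In particular, $U/G^0$ is compact and open in $G/G^0$, which gives (i).

If (ii) fails, then $\phi^{-1}(U)=\langle z\rangle$ with $z\neq1$. Choose $w$ not commuting with $z$. By (i), $\langle z\rangle\cap w\langle z\rangle w^{-1}$ is nontrivial. This is impossible, since $z$ and $w$ freely generate a free group.

For (iii), let $\mathfrak{s}$ be the quotient of the Lie algebra of $L$ by its solvable radical. Conjugation on $G^0/K_0\cong L$ defines a homomorphism $\rho:G\to\mathrm{GL}(\mathfrak{s})$. On the open subgroup $U$ it is induced by the adjoint representation of $L$. Hence $\rho$ is continuous and maps $U$ onto the closed subgroup $\mathrm{Aut}(\mathfrak{s})^0$. The kernel of $\rho|_U$ is solvable modulo $K$, so it is amenable.

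It follows that if $\Delta\leq U$ has nonamenable closure, then so does $\rho(\Delta)$. Apply Lemma \ref{lem:tits} to $\rho(\Delta)$ and lift the two resulting elements to $\Delta$. No nonempty reduced word in the lifts lies in the conjugation-invariant neighborhood $\{g\in G:\Theta(\rho(g))<\eta\}$ of $1$.
\end{proof}

\begin{proposition}\label{prop:ud}
Every discrete nonabelian free subgroup $F$ of a locally compact Polish group $G$ has a nonabelian subgroup that is uniformly discrete in $G$.
\end{proposition}

\begin{proof}
Take $U$ as in Lemma \ref{lem:U}. If $F\cap U$ is trivial, then by (i) each $F\cap gUg^{-1}$ is finite, hence trivial, so $F$ itself is uniformly discrete. Otherwise $F\cap U$ is a discrete nonabelian free group by (ii), and (iii) applies to it.
\end{proof}

\section{The coarse embedding problem for quotients by free groups}\label{sec:core}

Throughout this section, $\Lambda$ is a countable group, $P$ is the free group on $a,b,c$, and
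\[
F=\Lambda*\langle t\rangle*P,
\]
where $t$ has infinite order. We fix a free isometric action of $F$ on a metric space $V$ of bounded geometry, and a point $o\in V$. The action need not be cocompact, and its orbits may be distorted.

\begin{theorem}\label{thm:core}
For every Borel action of $\Lambda$ on a standard Borel space $X$, there is a Borel map $x\mapsto\Gamma_x$ from $X$ to the subgroups of $F$ such that:
\begin{enumerate}[label=\textup{\arabic*.}]
\item $\Gamma_{\gamma x}=\gamma\Gamma_x\gamma^{-1}$ for all $\gamma\in\Lambda$ and $x\in X$;
\item if $\Gamma_x\bs V$ coarsely embeds into $\Gamma_y\bs V$, then $x\in\Lambda y$.
\end{enumerate}
\end{theorem}

\subsection{Orbits of free products}
Let $I=\Lambda\times\{1,2,\dots\}$. For $i=(\gamma,n)\in I$, define $\iota_i:P\to F$ by $\iota_i(p)=\gamma t^npt^{-n}\gamma^{-1}$. The groups $\iota_i(P)$ are conjugates of $P$ by distinct elements of $\Lambda*\langle t\rangle$, so they generate their free product. Given a family $\bH=(H_i)_{i\in I}$ of subgroups of $P$, let $\Gamma(\bH)$ be the group generated by the $\iota_i(H_i)$. By uniqueness of normal forms, whenever all $p_j\neq1$ and consecutive indices $i_j$ differ,
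\begin{equation}\label{eq:normal}
\iota_{i_k}(p_k)\cdots\iota_{i_1}(p_1)\in\Gamma(\bH)\quad\Longleftrightarrow\quad p_j\in H_{i_j}\text{ for all }j.
\end{equation}

We describe the orbits of all the groups $\Gamma(\bH)$ by means of one bipartite graph $\T$. Its vertices are the points of $V$ and the pairs $(i,O)$, where $i\in I$ and $O$ is an $\iota_i(P)$-orbit in $V$. We call $(i,O)$ a \emph{hub of index $i$} and join it to every point of $O$. A cycle in $\T$ would give a nontrivial element of the free product fixing a point of $V$. Hence $\T$ is a forest.

A \emph{turn} at a hub of index $i$ is an ordered pair $(v,v')$ of its neighbors. Its \emph{label} is the unique $p\in P$ with $v'=\iota_i(p)v$, and it is \emph{open} for $\bH$ if $p\in H_i$. The open turns at a hub form an equivalence relation on its neighbors. By \eqref{eq:normal}, two points of $V$ lie in the same $\Gamma(\bH)$-orbit if and only if they are joined by a simple path in $\T$ all of whose turns are open.

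For finite $Z\subseteq V$, let $\T(Z)$ be the finite forest consisting of $Z$ and all simple paths between points of $Z$. Its \emph{branch vertices} are those of degree at least $3$ in $\T(Z)$. Its leaves lie in $Z$, so the sum of $\deg-2$ over the branch vertices is at most $|Z|$. Therefore
\begin{equation}\label{eq:branch}
\text{$\T(Z)$ has at most $|Z|$ branch vertices, of total degree at most $3|Z|$.}
\end{equation}

\begin{lemma}\label{lem:forest}
Let $Z\subseteq V$ be finite and let $D\geq2$. Call a hub \emph{heavy} if its degree in $\T(Z)$ exceeds $D$. There are at most $3|Z|/D$ heavy hubs. If we prescribe which turns of $\T(Z)$ at heavy hubs are open, then the families $\bH$ obeying this prescription induce at most $(4D^3)^{|Z|}$ partitions of $Z$ into $\Gamma(\bH)$-orbits.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:branch}. The points of $Z$ and the branch vertices number at most $2|Z|$ together, and they cut $\T(Z)$ into at most $2|Z|$ arcs. Every simple path between points of $Z$ is a concatenation of arcs. So the partition is determined by the prescription together with:
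\begin{itemize}
\item for each arc, whether all the turns in its interior are open;
\item for each branch hub that is not heavy, the equivalence relation of open turns on its neighbors in $\T(Z)$.
\end{itemize}
There are at most $4^{|Z|}$ possibilities for the first item. A hub of degree $k\leq D$ contributes at most $k^k\leq D^k$ possibilities to the second, for a total of at most $D^{3|Z|}$ by \eqref{eq:branch}.
\end{proof}

\subsection{Subgroups from permutations}
For $n\geq1$, let $W_n$ be the set of the $2^n$ positive words of length $n$ in $a$ and $b$. To a permutation $\sigma$ of $W_n$ we associate the subgroup
\[
H_\sigma=\langle\, u\,c\,\sigma(u)^{-1}: u\in W_n\,\rangle\leq P.
\]

\begin{lemma}\label{lem:gadget}
Let $\Gamma=\Gamma(\bH)$, where $H_{(1,n)}=H_\sigma$ for a permutation $\sigma$ of $W_n$. Then $\Gamma t^nuc\,o=\Gamma t^n\sigma(u)\,o$ for every $u\in W_n$, and the points $\Gamma t^nu\,o$ $(u\in W_n)$ of $\Gamma\bs V$ are distinct.
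\end{lemma}

\begin{proof}
The first assertion holds because $t^nuc\,\sigma(u)^{-1}t^{-n}\in\Gamma$. Suppose $\Gamma t^nu\,o=\Gamma t^nv\,o$. As $F$ acts freely, $t^nuv^{-1}t^{-n}\in\Gamma$, so $uv^{-1}\in H_\sigma$ by \eqref{eq:normal}. Let $P$ act on the right on the set $\langle a,b\rangle$, with $a$ and $b$ acting by multiplication, and with $c$ acting by $\sigma$ on $W_n$ and trivially elsewhere. The generators of $H_\sigma$ fix the point $1$, and $uv^{-1}$ sends it to $uv^{-1}$. Hence $u=v$.
\end{proof}

We next isolate the trace that $\sigma$ leaves in the target of a coarse embedding. Let $T_n$ be the tree of initial segments of the words $t^nuc$ with $u\in W_n$. It has height $2n+1$ and $n+(2^{n+1}-1)+2^n\leq4\cdot2^n$ vertices. Let $k_n$ be the largest integer $k\in[0,n]$ such that every closed ball of radius $k$ in $V$ has at most $n$ points. The sequence $(k_n)$ is nondecreasing and tends to infinity.

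Let $\Xi_n$ be the set of maps $\xi:T_n\to V$ that satisfy $d(o,\xi(1))\leq k_n$ and send adjacent vertices to points at distance at most $k_n$. Their images lie in the set $V_n$ of points reachable from $o$ in at most $2n+2$ steps of length at most $k_n$. The sets $V_n$ increase with $n$, and
\begin{equation}\label{eq:sizes}
|\Xi_n|\leq n^{4\cdot2^n},\qquad |V_n|\leq n^{2n+2}.
\end{equation}

\begin{definition}\label{def:exhibit}
A subgroup $\Gamma'\leq F$ \emph{exhibits} a permutation $\sigma$ of $W_n$ if there is a $\xi\in\Xi_n$ such that:
\begin{enumerate}[label=\textup{\alph*.}]
\item $\xi(t^nuc)$ and $\xi(t^n\sigma(u))$ lie in the same $\Gamma'$-orbit, for every $u\in W_n$;
\item each $\Gamma'$-orbit contains $\xi(t^nv)$ for at most $n$ words $v\in W_n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exhibit}
Let $\Gamma=\Gamma(\bH)$, where for each $n$ we have $H_{(1,n)}=H_{\sigma_n}$ with $\sigma_n$ a permutation of $W_n$. If $\Gamma'\leq F$ and $\Gamma\bs V$ coarsely embeds into $\Gamma'\bs V$, then $\Gamma'$ exhibits $\sigma_n$ for all large $n$.
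\end{lemma}

\begin{proof}
Let $f$ be a coarse embedding. Its fibers have bounded diameter, hence bounded cardinality. Also $d(w\,o,ws\,o)=d(o,s\,o)$ for all $w,s\in F$. So there is a $k$ such that the fibers of $f$ have at most $k$ points, $d(\Gamma'o,f(\Gamma o))\leq k$, and
\[
d\big(f(\Gamma w\,o),f(\Gamma ws\,o)\big)\leq k\qquad(w\in F,\ s\in\{t,a,b,c\}).
\]
Suppose $k_n\geq k$. Working outward from the root of $T_n$, we can choose $\xi\in\Xi_n$ with $\Gamma'\xi(w)=f(\Gamma w\,o)$ for all $w\in T_n$. Condition (a) follows from the first assertion of Lemma \ref{lem:gadget}. Condition (b) follows from the second, since $k\leq n$.
\end{proof}

\subsection{A random code}
Let $J_n\subseteq I$ be the set of indices of the branch hubs of $\T(V_n)$. Let $S_n$ be the projection of $J_n$ to $\Lambda$, and let $R_n\subseteq P$ be the set of labels of the turns of $\T(V_n)$ at its branch hubs. These sets increase with $n$ and do not depend on any family $\bH$. By \eqref{eq:branch} and \eqref{eq:sizes},
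\begin{equation}\label{eq:SR}
|S_n|\leq|J_n|\leq n^{2n+2},\qquad |R_n|\leq9n^{4n+4}.
\end{equation}

Let $Q_n$ be a set of $2^{n^2}$ symbols. A \emph{code} assigns a permutation $\sigma_{n,\alpha}$ of $W_n$ to each $n\geq1$ and $\alpha\in Q_n$. A \emph{message} is a function $\kappa$ on $I$ with $\kappa(\gamma,n)\in Q_n$. Given a code, each message determines a group
\[
\Gamma_\kappa=\Gamma(\bH),\qquad\text{where } H_{(\gamma,n)}=H_{\sigma_{n,\kappa(\gamma,n)}}.
\]

\begin{proposition}\label{prop:code}
There are a code and an $n_0$ such that, for all $n\geq n_0$, all $\alpha\in Q_n$, and all messages $\kappa$: if $\Gamma_\kappa$ exhibits $\sigma_{n,\alpha}$, then $\kappa(\gamma,n)=\alpha$ for some $\gamma\in S_n$.
\end{proposition}

\begin{proof}
Write $m=2^n$. We first limit the influence of large scales on small ones. Partition the permutations $\sigma$ of $W_n$ according to the set $H_\sigma\cap R_{\lfloor\sqrt n\rfloor}$, and let $\Omega_n$ be a largest class. By \eqref{eq:SR}, for large $n$ we have $|R_{\lfloor\sqrt n\rfloor}|\leq m$, and hence
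\begin{equation}\label{eq:Omega}
|\Omega_n|\geq m!/2^m\geq(m/6)^m.
\end{equation}
Choose all the $\sigma_{n,\alpha}$ independently, with $\sigma_{n,\alpha}$ uniformly distributed in $\Omega_n$.

Fix $n\geq2$ and $\alpha\in Q_n$. For $j\geq1$, put
\[
\mathcal{A}_j=\{H_{\sigma_{j,\beta}}\cap R_n:\beta\in Q_j,\ (j,\beta)\neq(n,\alpha)\}.
\]
Then $|\mathcal{A}_j|\leq2^{n^4}$ for every $j$. For $j<n^2$ this holds because $|Q_j|\leq2^{n^4}$. For $j\geq n^2$ we have $R_n\subseteq R_{\lfloor\sqrt j\rfloor}$, so $|\mathcal{A}_j|=1$ by the choice of $\Omega_j$.

Call an arbitrary family $\bH$ of subgroups of $P$ \emph{admissible} if $H_{(\gamma,j)}\cap R_n\in\mathcal{A}_j$ for every $(\gamma,j)\in J_n$. Let $\mathcal{B}_{n,\alpha}$ be the set of permutations of $W_n$ exhibited by $\Gamma(\bH)$ for some admissible $\bH$. This random set is determined by finitely many of the variables $\sigma_{j,\beta}$ with $(j,\beta)\neq(n,\alpha)$. It is therefore independent of $\sigma_{n,\alpha}$.

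To bound its size, fix $\xi\in\Xi_n$ and let $Z=\xi(t^nW_n\cup t^nW_nc)$. Thus $Z\subseteq V_n$ and $|Z|\leq2m$. Apply Lemma \ref{lem:forest} with $D=n^4$. There are at most $6m/n^4$ heavy hubs, and each is a branch hub of $\T(V_n)$. If one has index $(\gamma,j)$, then $(\gamma,j)\in J_n$, and the open turns of $\T(Z)$ at it are determined by $H_{(\gamma,j)}\cap R_n$. Admissible families therefore give at most $(2^{n^4})^{6m/n^4}=2^{6m}$ prescriptions at the heavy hubs, and so at most $2^{6m}(4n^{12})^{2m}$ partitions of $Z$. For each partition, Definition \ref{def:exhibit} leaves at most $n$ choices for each value $\sigma(u)$. Summing over $\xi$ and using \eqref{eq:sizes}, we get
\[
|\mathcal{B}_{n,\alpha}|\leq n^{4m}\cdot2^{6m}(4n^{12})^{2m}\cdot n^m=(2^{10}n^{29})^m.
\]
By independence and \eqref{eq:Omega}, for large $n$ and all $\alpha\in Q_n$,
\[
\Pr(\sigma_{n,\alpha}\in\mathcal{B}_{n,\alpha})\leq\left(\frac{6\cdot2^{10}n^{29}}{2^n}\right)^m\leq2^{-2^n}.
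\]
Since $\sum_n2^{n^2}2^{-2^n}<\infty$, the Borel--Cantelli lemma gives a code and an $n_0$ such that $\sigma_{n,\alpha}\notin\mathcal{B}_{n,\alpha}$ for all $n\geq n_0$ and $\alpha\in Q_n$.

This code is as required. If $n\geq n_0$ and $\kappa(\gamma,n)\neq\alpha$ for all $\gamma\in S_n$, then the family defining $\Gamma_\kappa$ is admissible for $(n,\alpha)$. Hence $\Gamma_\kappa$ does not exhibit $\sigma_{n,\alpha}$.
\end{proof}

\subsection{The reduction}
The element $\gamma$ provided by Proposition \ref{prop:code} may vary with $n$. To stabilize it, we let the symbols at consecutive scales share information. There is room for this because $Q_n$ is much larger than $S_{n+1}$.

\begin{lemma}\label{lem:color}
For every Borel action of $\Lambda$ on a standard Borel space $X$, there are Borel maps $\chi_n:X\to Q_n$ such that, if $\chi_n(x)\in\chi_n(S_n^{-1}y)$ for all large $n$, then $x\in\Lambda y$.
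\end{lemma}

\begin{proof}
Identify $X$ with a Borel subset of $2^{\mathbb{N}}$. Join distinct $z,z'\in X$ when $z'\in S_n^{-1}S_nz$. This Borel graph has degree at most $|S_n|^2$, so it has a Borel proper coloring $\psi_n$ with $|S_n|^2+1$ colors. Note that $\psi_n$ is injective on every set $S_n^{-1}y$. By \eqref{eq:SR}, the triple
\[
\big(\psi_n(x),\ \psi_{n+1}(x),\ x|n\big)
\]
takes at most $2^{O(n\log n)}$ values. For large $n$ we may therefore let $\chi_n(x)\in Q_n$ encode this triple injectively. For the remaining $n$, let $\chi_n$ be constant.

Suppose that $y_n\in S_n^{-1}y$ and $\chi_n(y_n)=\chi_n(x)$ for all large $n$. Then, for large $n$,
\[
\psi_{n+1}(y_n)=\psi_{n+1}(x)=\psi_{n+1}(y_{n+1}).
\]
Both $y_n$ and $y_{n+1}$ lie in $S_{n+1}^{-1}y$, so they are equal. Thus $y_n$ is eventually a fixed $y'\in\Lambda y$. Since $y'|n=x|n$ for all large $n$, we have $x=y'$.
\end{proof}

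\begin{proof}[Proof of Theorem \ref{thm:core}]
Fix a code as in Proposition \ref{prop:code} and maps $\chi_n$ as in Lemma \ref{lem:color}. Put
\[
\kappa_x(\gamma,n)=\chi_n(\gamma^{-1}x),\qquad\Gamma_x=\Gamma_{\kappa_x}.
\]
By \eqref{eq:normal}, whether a given $w\in F$ lies in $\Gamma_x$ depends on finitely many values of $\kappa_x$. Hence $x\mapsto\Gamma_x$ is Borel. For $\delta\in\Lambda$ we have $\kappa_{\delta x}(\delta\gamma,n)=\kappa_x(\gamma,n)$ and $\iota_{(\delta\gamma,n)}(p)=\delta\,\iota_{(\gamma,n)}(p)\,\delta^{-1}$. This gives (1).

Suppose $\Gamma_x\bs V$ coarsely embeds into $\Gamma_y\bs V$. By Lemma \ref{lem:exhibit}, $\Gamma_y$ exhibits $\sigma_{n,\chi_n(x)}$ for all large $n$. By Proposition \ref{prop:code}, $\chi_n(x)\in\chi_n(S_n^{-1}y)$ for all large $n$. Lemma \ref{lem:color} now gives (2).
\end{proof}

\section{The conjugacy and isometry problems}\label{sec:conj}

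\subsection{Discrete subgroups of locally compact groups}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:ud}, we may replace $F$ by a uniformly discrete subgroup that is free of countably infinite rank. Write it as $\Lambda*\langle t\rangle*P$, with $\Lambda$ free of infinite rank. Write $E=E(\Delta,X)$ for a countable group $\Delta$, and let $\Lambda$ act on $X$ through an epimorphism $\Lambda\to\Delta$.

Fix a proper compatible left-invariant metric $d$ on $G$. By uniform discreteness there is an $\varepsilon>0$ such that
\[
d(wg,g)=d(g^{-1}wg,1)\geq\varepsilon\qquad(g\in G,\ 1\neq w\in F).
\]
That is, every orbit $Fg$ is $\varepsilon$-separated. Let $V$ be a maximal $F$-invariant $\varepsilon$-separated subset of $G$. Every $g\in G$ lies within $\varepsilon$ of $V$, for otherwise we could add $Fg$ to $V$. The open balls of radius $\varepsilon/2$ about the points of $V$ are disjoint and have equal left Haar measure, so $V$ has bounded geometry. The action of $F$ on $V$ is free and isometric. For every $\Gamma\leq F$, the inclusion $\Gamma\bs V\to\Gamma\bs G$ is a coarse equivalence.

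Let $x\mapsto\Gamma_x$ be given by Theorem \ref{thm:core}. Its two conclusions give (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(i), and (ii)$\Rightarrow$(iii) is trivial. Finally, if $g\Gamma_xg^{-1}=\Gamma_y$, then $\Gamma_xh\mapsto\Gamma_ygh$ is an isometry. This gives (iii)$\Rightarrow$(iv).
\end{proof}

\begin{proof}[Proof of Theorem A]
Both relations are induced by Borel actions of $G$, so they reduce to $E_\infty$. Theorem B reduces $E_\infty$ to both, since the groups $\Gamma_x$ are free.
\end{proof}

\begin{remark}
Local compactness is needed for the equivalence of (i) and (iii) in Theorem B. Let $F_2$ act freely on $\mathbb{N}$ with infinitely many orbits. It is then a discrete subgroup of the Polish group $S_\infty$, and any two of its subgroups of equal rank are conjugate in $S_\infty$.
\end{remark}

\subsection{Covering spaces}

\begin{proof}[Proof of Theorem C]
Let $\widetilde M$ be the universal cover of $M$. Its isometry group $G$ is locally compact Polish and acts properly on $\widetilde M$ \cite[\S5.B]{CH}, and the deck group $\pi_1(M)$ is discrete in $G$. The connected covers of $M$ are the manifolds $\Gamma\bs\widetilde M$ with $\Gamma\leq\pi_1(M)$. Isometries between them lift to $\widetilde M$, so two of them are isometric exactly when the corresponding subgroups are conjugate in $G$. The isometry relation thus reduces to $E(G,\D(G))$, and hence to $E_\infty$. Theorem B, applied to $E_\infty$ and a free subgroup of $\pi_1(M)$, gives a reduction $x\mapsto M_x=\Gamma_x\bs\widetilde M$ in the other direction.

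If $G$ acts cocompactly, then any orbit map $G\to\widetilde M$ is an equivariant coarse equivalence. So $M_x$ is coarsely equivalent to $\Gamma_x\bs G$. By Theorem B, $M_x$ and $M_y$ are isometric if $x\mathrel{E_\infty}y$, and are not quasi-isometric otherwise.
\end{proof}

\subsection{The necessity of a free subgroup}

\begin{proof}[Proof of Theorem D]
In the proof of Theorem B the action of $\Delta$ was arbitrary. If $\phi:\Delta\to\Lambda$ is a set-theoretic section of the epimorphism used there, then $\Gamma_{\delta x}=\phi(\delta)\Gamma_x\phi(\delta)^{-1}$. Hence (1) implies (2), which trivially implies (3).

Assume that the action of $G$ on $Y$ is uniformly universal, and take $U$ as in Lemma \ref{lem:U}. If $U$ is nonamenable, then part (iii) of that lemma gives (1). So suppose that $U$ is amenable. Let $f$ and $\phi$ be as in Definition \ref{def:uniform} for the shift action of $F_2$ on $3^{F_2}$. By keeping only the values of $\phi$ on the two generators, we may take $\phi$ to be a homomorphism.

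Suppose that $\Delta=\phi^{-1}(U)$ is nontrivial. By Lemma \ref{lem:U}(ii) it is a nonabelian free group. The set
\[
X=\{x\in3^{F_2}:x^{-1}(\{0,1\})=\Delta\}
\]
is a $\Delta$-invariant copy of the shift $2^\Delta$. Only elements of $\Delta$ can carry a point of $X$ into $X$. For $x,y\in X$ we therefore have
\[
y\in\Delta x\ \Rightarrow\ f(y)\in Uf(x)\ \Rightarrow\ y\in F_2x\ \Rightarrow\ y\in\Delta x.
\]
Thus $f$ reduces $E(\Delta,2^\Delta)$ to $E(U,Y)$, contrary to Lemma \ref{lem:amenable}. Hence $\phi^{-1}(U)$ is trivial, and $\phi$ is injective with discrete image. This proves (1).

For every $G$, (1) implies (4) by Theorem A, and (4) implies (5) by Lemma \ref{lem:amenable}. Assume (5). If $G$ is almost connected, then $U$ has finite index in $G$. So $U$ is nonamenable, and Lemma \ref{lem:U}(iii) gives (1). If $G$ is a matrix group, then it is closed in some $\mathrm{GL}(N,\R)$, and Lemma \ref{lem:tits} gives (1).
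\end{proof}

\section{Further questions}\label{sec:questions}

Bergfalk and Smythe conjecture that, for a connected Lie group $G$, the relation $E(G,\D(G))$ is either essentially hyperfinite or essentially countable universal \cite[\S9]{BS}. Theorem D determines exactly when the second alternative occurs; we do not treat the first here. For general $G$, what separates our results from a complete characterization is the word ``uniformly'' in Theorem D.

\begin{question}
If $G$ is locally compact Polish and $E(G,\D(G))$ is essentially countable universal, must $G$ contain a discrete nonabelian free subgroup?
\end{question}

\noindent We do not know the answer even for countable $G$. A countable counterexample would be a group without nonabelian free subgroups that has a universal Borel action. Whether such a group exists is a question studied by Thomas \cite{Th}.

\begin{thebibliography}{BGLM}

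\bibitem[ACH]{ACH} A. Andretta, R. Camerlo, and G. Hjorth, \emph{Conjugacy equivalence relation on subgroups}, Fund. Math. \textbf{167} (2001), 189--212.

\bibitem[BGLM]{BGLM} M. Burger, T. Gelander, A. Lubotzky, and S. Mozes, \emph{Counting hyperbolic manifolds}, Geom. Funct. Anal. \textbf{12} (2002), 1161--1173.

\bibitem[BL]{BL} Y. Benoist and F. Labourie, \emph{Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables}, Invent. Math. \textbf{111} (1993), 285--308.

\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[BS]{BS} J. Bergfalk and I. B. Smythe, \emph{Manifold classification from the descriptive viewpoint}, arXiv:2512.24996.

\bibitem[CH]{CH} Y. Cornulier and P. de la Harpe, \emph{Metric geometry of locally compact groups}, European Mathematical Society, 2016.

\bibitem[DJK]{DJK} R. Dougherty, S. Jackson, and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

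\bibitem[FM]{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

\bibitem[Gao]{Gao} S. Gao, \emph{Coding subset shift by subgroup conjugacy}, Bull. London Math. Soc. \textbf{32} (2000), 653--657.

\bibitem[HK]{HK} G. Hjorth and A. S. Kechris, \emph{The complexity of the classification of Riemann surfaces and complex manifolds}, Illinois J. Math. \textbf{44} (2000), 104--137.

\bibitem[Hu]{Hu} D. Hume, \emph{A continuum of expanders}, Fund. Math. \textbf{238} (2017), 143--152.

\bibitem[Iw]{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. \textbf{50} (1949), 507--558.

\bibitem[JKL]{JKL} S. Jackson, A. S. Kechris, and A. Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Countable sections for locally compact group actions}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 283--295.

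\bibitem[KST]{KST} A. S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Ma]{Ma} A. S. Marks, \emph{Uniformity, universality, and computability theory}, J. Math. Log. \textbf{17} (2017), 1750003.

\bibitem[MZ]{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem[Pr]{Pr} G. Prasad, \emph{$\R$-regular elements in Zariski-dense subgroups}, Quart. J. Math. Oxford \textbf{45} (1994), 541--545.

\bibitem[St]{St} R. A. Struble, \emph{Metrics in locally compact groups}, Compositio Math. \textbf{28} (1974), 217--222.

\bibitem[SZ]{SZ} G. Stuck and R. J. Zimmer, \emph{Stabilizers for ergodic actions of higher rank semisimple groups}, Ann. of Math. \textbf{139} (1994), 723--747.

\bibitem[TD]{TD} R. Tucker-Drob, \emph{Obstructions to coarse universality for finitely generated groups}, arXiv:2607.00963.

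\bibitem[Th]{Th} S. Thomas, \emph{Universal Borel actions of countable groups}, Groups Geom. Dyn. \textbf{6} (2012), 389--407.

\bibitem[Ti]{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[TV]{TV} S. Thomas and B. Velickovic, \emph{On the complexity of the isomorphism relation for finitely generated groups}, J. Algebra \textbf{217} (1999), 352--373.

\end{thebibliography}

\end{document}
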